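\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.30in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ehr}{\operatorname{ehr}}

\title[Ehrhart positivity by double counting]
{Ehrhart positivity for lattice path matroids\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ferroni, Morales, and
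Panova (2026) that lattice path matroids are Ehrhart positive. Lattice points
are encoded as weakly increasing sequences of integers. One bijection, which
adds $1$ to a block of consecutive entries, yields a recurrence without minus
signs for the number of such sequences, and the theorem follows by induction.
The positivity of order polynomials of fences, on which the original proof
depends, is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $P\subseteq\R^n$ be a lattice polytope. Ehrhart \cite{ehrhart} proved that
there is a polynomial $\ehr(P,t)$, of degree $\dim P$, whose value at each
positive integer $t$ is $|tP\cap\Z^n|$. One calls $P$ \emph{Ehrhart positive}
when no coefficient of this polynomial is negative. The same term is applied to
a matroid $\M$ when its base polytope $\mathscr{P}(\M)$ has this property.

De Loera, Haws, and K\"oppe \cite{dhk} conjectured that all matroids are
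Ehrhart positive. Ferroni confirmed this for uniform matroids
\cite{ferroni-hypersimplex} and then found counterexamples in general
\cite{ferroni}. Attention turned to positroids, for which positivity was
conjectured by Ferroni, Jochemko, and Schr\"oter \cite{fjs}. A major step in
that direction was the following result of Ferroni, Morales, and Panova.

\begin{theorem}[{\cite[Theorem~1.2]{fmp}}]\label{thm:main}
Every lattice path matroid is Ehrhart positive.
\end{theorem}

The proof in \cite{fmp} has two stages. First, the base polytope is subdivided
into polytopes of snake matroids, and the resulting signed sum over Delannoy
paths is regrouped into a sum of order polynomials of fences. Second, one
invokes the theorem of \cite{fmp-skew} that these order polynomials have
nonnegative coefficients. That theorem rests in turn on a reduction to the
linear coefficient and on a formula for that coefficient. Kahane \cite{kahane}
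and Huang \cite{huang} later explained the second stage by a permutation
statistic, the latter through a transfer argument in the Bernstein basis.

Li and Shao have since proved two generalizations of Theorem~\ref{thm:main}. In
\cite{li-shao-sp} they treat series-parallel extensions of multi-path matroids,
using lattice-point counts with binomial weights. In \cite{li-shao} they treat
all integral polypositroids, using inclusion--exclusion and integral operators,
and so settle the conjecture on positroids.

The purpose of this paper is to prove Theorem~\ref{thm:main} by a single double
count. Partial sums turn a lattice point of $t\mathscr{P}(\M)$ into a weakly
increasing sequence whose entries are bounded above and below by multiples of
$t$. Each entry either repeats the previous one or takes a new value. A repeated
entry can be deleted. The new values are, in total, equally distributed modulo
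$t$ once the upper bounds on the entries are made strict (Lemma~\ref{lem:key}).
So it is enough to count the new values divisible by $t$ and multiply by $t$,
and at such a value the sequence breaks into two independent shorter ones. This
gives a recurrence with no minus signs.

The proof is contained in Sections~\ref{sec:background} and~\ref{sec:proof}. It
needs no matroid subdivision, inclusion--exclusion, auxiliary weights, or
earlier positivity result, and it applies directly to disconnected matroids. In
Section~\ref{sec:refinements} we deduce that all the coefficients are strictly
positive.

Three earlier ideas are close to the argument. The encoding by partial sums is
that of Knauer, Mart\'inez-Sandoval, and Ram\'irez Alfons\'in \cite{kmr}. For
fences, our recurrence becomes one that Kahane \cite[Section~3]{kahane} found
for the generating function of his statistic. He identifies that function with
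the order polynomial by a separate argument, built on an expansion in linear
coefficients, whereas here the recurrence is proved directly on lattice points.
Finally, Lemma~\ref{lem:key} is a weak form of the symmetry of dual stable
Grothendieck polynomials, due to Lam and Pylyavskyy \cite{lam-pylyavskyy}. The
last two connections are explained in Section~\ref{sec:fences}.

\section{Background}\label{sec:background}

\subsection{Lattice path matroids}

Fix integers $n\ge1$ and $0\le k\le n$, and consider paths from $(0,0)$ to
$(n-k,k)$ made of unit north and east steps. The \emph{height sequence} of such
a path is $(h_1,\dots,h_n)$, where $h_i$ counts the north steps among the first
$i$ steps. Let $L$ and $U$ be two paths whose height sequences $(\ell_i)$ and
$(u_i)$ satisfy $\ell_i\le u_i$ for all $i$. A path lies \emph{between} $L$ and
$U$ if $\ell_i\le h_i\le u_i$ for all $i$.

Each path between $L$ and $U$ determines a subset of $\{1,\dots,n\}$, namely
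the positions of its north steps. These subsets are the bases of the
\emph{lattice path matroid} $\M[L,U]$ of Bonin, de Mier, and Noy \cite{bmn}. Its
base polytope $\mathscr{P}(\M[L,U])\subseteq\R^n$ is the convex hull of their
indicator vectors.

\subsection{From lattice points to walks}

In this paper an \emph{interval} is a subset of $\R$ of the form $[a,b]$ or
$[a,b)$, where $a\le b$ are \emph{integers}. Those of the second form, including
the empty set, are \emph{half-open}. The intersection of two intervals is again
an interval.

\begin{definition}
Let $I=(I_1,\dots,I_m)$ be a list of intervals and $t$ a positive integer. A
\emph{walk} for $I$ is a sequence $y\in\Z^m$ such that
\[
 y_i/t\in I_i\quad(1\le i\le m),
 \qquad
 0\le y_i-y_{i-1}\le t\quad(2\le i\le m).
\]
The differences $y_i-y_{i-1}$ are its \emph{steps}. We write
$w(I)=w(I_1,\dots,I_m)$ for the number of walks, regarded as a function of $t$.
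For the empty list, $w=1$.
\end{definition}

The next statement is essentially \cite[Theorems~3.3 and~3.4]{kmr}. We include a
proof by the standard rounding argument.

\begin{proposition}\label{prop:walks}
For every positive integer $t$,
\[
 \ehr(\mathscr{P}(\M[L,U]),t)=w\bigl([\ell_1,u_1],\dots,[\ell_n,u_n]\bigr).
\]
\end{proposition}

\begin{proof}
The right side counts the lattice points of $tQ$, where
\[
 Q=\{z\in\R^n:\ \ell_i\le z_i\le u_i\ \ (1\le i\le n),\quad
 0\le z_i-z_{i-1}\le1\ \ (2\le i\le n)\}.
\]
Since $0\le\ell_1\le u_1\le1$ and $\ell_n=u_n=k$, the lattice points of $Q$ are
the height sequences of the paths between $L$ and $U$. Their convex hull is all
of $Q$: if $z\in Q$ and $\theta\in[0,1)$, then $(\lfloor z_i+\theta\rfloor)_i$
is a lattice point of $Q$, and its average over $\theta$ is $z$. The linear map
$x\mapsto(x_1+\dots+x_i)_i$ is a bijection of $\Z^n$ that sends the indicator
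vector of each basis to the corresponding height sequence. It therefore carries
$\mathscr{P}(\M[L,U])$ onto $Q$ and preserves the number of lattice points in
each dilate.
\end{proof}

\section{A recurrence for the Ehrhart polynomial}\label{sec:proof}

\subsection{Marked walks and residues}

A \emph{marked walk} is a pair $(y,v)$, where $y$ is a walk and $v$ belongs to
the set $\{y_1,\dots,y_m\}$. The mark is a value, not a position, so the number
of ways to mark $y$ is the number of its distinct entries.

\begin{lemma}\label{lem:key}
Suppose that $I_1,\dots,I_m$ are half-open. Then the number $N_s$ of marked
walks $(y,v)$ with $v\equiv s\pmod t$ is the same for all $s=0,1,\dots,t-1$.
\end{lemma}

\begin{proof}
We fix $0\le s\le t-2$ and show that $N_s=N_{s+1}$. A \emph{block} is a triple
$(y,i,j)$, where $y$ is a walk, $1\le i\le j\le m$, and all steps between
positions $i$ and $j$ are equal to $t$. The entries $y_i,\dots,y_j$ then have a
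common residue modulo $t$, which we call the residue of the block. Let
\[
 \alpha=y_i-y_{i-1}\qquad\text{and}\qquad\beta=y_{j+1}-y_j
\]
be the steps entering and leaving the block. Below, any condition on $\alpha$ is
omitted when $i=1$, and any condition on $\beta$ is omitted when $j=m$.
\begin{enumerate}[(a)]
\item \emph{$N_s$ counts the blocks of residue $s$ with $0\le\alpha<t$ and
$0<\beta\le t$.} Indeed, $\beta>0$ says that $j$ is the last position of the
value $v=y_j$. The condition $\alpha<t$ says that the block cannot be extended
to the left, which for given $y$ and $j$ holds for exactly one $i$.
\item \emph{$N_{s+1}$ counts the blocks of residue $s+1$ with $0<\alpha\le t$
and $0\le\beta<t$.} Here $\alpha>0$ says that $i$ is the first position of the
value $v=y_i$, and $\beta<t$ then holds for exactly one $j$.
\end{enumerate}
Add $1$ to each of $y_i,\dots,y_j$. This replaces $(\alpha,\beta)$ by
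$(\alpha+1,\beta-1)$ and changes no other step. Each modified entry passes from
$qt+s$ to $qt+s+1$ for some integer $q$. Both numbers lie in $[qt,(q+1)t)$, so
for a half-open interval $J$ they are either both in $tJ$ or both outside it.
Hence adding $1$ sends the blocks in (a) to blocks in (b), and subtracting $1$
sends the blocks in (b) to blocks in (a). These two maps are mutually inverse.
\end{proof}

\begin{example}
Let $t=3$ and $I_1=\dots=I_5=[0,4)$. The walk
$(0,\mathbf{1},\mathbf{4},\mathbf{7},9)$ with mark $7$ is sent to
$(0,\mathbf{2},\mathbf{5},\mathbf{8},9)$ with mark $2$. The block is shown in
bold.
\end{example}

\subsection{From residues to positivity}

Let $q$ be an integer in $I_i$. If we prescribe $y_i=qt$, the conditions on the
two adjacent steps become $y_{i-1}/t\in[q-1,q]$ and $y_{i+1}/t\in[q,q+1]$, and
the two sides of position $i$ are independent. So the number of walks with
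$y_i=qt$ is
\begin{equation}\label{eq:cut}
 w\bigl(I_1,\dots,I_{i-2},\,I_{i-1}\cap[q-1,q]\bigr)\cdot
 w\bigl(I_{i+1}\cap[q,q+1],\,I_{i+2},\dots,I_m\bigr).
\end{equation}
Here and below, the first list is empty when $i=1$ and the second is empty when
$i=m$.

\begin{theorem}\label{thm:recurrence}
Suppose that $m\ge1$ and that $I_1,\dots,I_m$ are half-open. Then, for every
positive integer $t$,
\begin{equation}\label{eq:recurrence}
\begin{split}
 m\,w(I)={}&\sum_{i=2}^m
 w\bigl(I_1,\dots,I_{i-2},\,I_{i-1}\cap I_i,\,I_{i+1},\dots,I_m\bigr)\\
 &+t\sum_{i=1}^m\ \sum_{q\in I_i\cap\Z}
 w\bigl(I_1,\dots,I_{i-1}\cap[q-1,q)\bigr)\,
 w\bigl(I_{i+1}\cap[q,q+1],\dots,I_m\bigr).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The left side counts the pairs $(y,i)$ of a walk and a position. The pairs with
$i\ge2$ and $y_i=y_{i-1}$ are counted by the first sum, as one sees by deleting
$y_i$.

In the remaining pairs, $i$ is the first position of the value $y_i$. These
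pairs correspond to marked walks, so by Lemma~\ref{lem:key} there are $tN_0$ of
them. To compute $N_0$, choose the marked value $qt$ and its first position $i$.
The walks in question are those counted by \eqref{eq:cut} that also satisfy
$y_{i-1}<qt$ if $i\ge2$. This extra condition replaces $[q-1,q]$ by $[q-1,q)$,
so $N_0$ is the double sum.
\end{proof}

\begin{theorem}\label{thm:positive}
For every list $I$ of intervals, $w(I)$ agrees on the positive integers with a
polynomial in $t$ having nonnegative coefficients.
\end{theorem}

\begin{proof}
We use induction on the length $m$ of $I$ and, for fixed $m$, on the number of
its intervals that are not half-open. For $m=0$ we have $w(I)=1$. Let $m\ge1$.

Suppose that some $I_i$ equals $[a,b]$. The walks with $y_i<bt$ are the walks
for the list in which $I_i$ is replaced by $[a,b)$. The walks with $y_i=bt$ are
counted by \eqref{eq:cut}, which involves two shorter lists. If instead all the
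intervals are half-open, divide \eqref{eq:recurrence} by $m$; every list on its
right side is shorter than $I$.

In both cases the new lists do not depend on $t$ and are covered by the
induction hypothesis. Sums, products, and positive multiples of polynomials with
nonnegative coefficients again have nonnegative coefficients, so the claim holds
for $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:walks} and Theorem~\ref{thm:positive}.
\end{proof}

\begin{example}
The uniform matroid $\mathsf{U}_{2,4}$ has the list $([0,1],[0,2],[1,2],[2,2])$.
The last entry of a walk is $2t$ and puts no further condition on the others, so
we drop it. Write $A=[0,1)$, $B=[0,2)$, and $C=[1,2)$. Then $w(A)=w(C)=t$,
$w(A,A)=w(A,C)=\binom{t+1}{2}$, and $w([0,1],C)=\binom{t+1}{2}+t$. The
recurrence gives
\begin{align*}
 3\,w(A,B,C)&=2\,w(A,C)+t\bigl(w([0,1],C)+w(A)\,w(C)+w(A,A)\bigr)\\
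 &=2t^3+3t^2+t.
\end{align*}
It remains to add the $\binom{t+2}{2}$ walks with $y_1=t$ and the
$\binom{t+1}{2}$ walks with $y_1<t$ and $y_3=2t$. The total is
\[
 \ehr(\mathscr{P}(\mathsf{U}_{2,4}),t)=\tfrac23t^3+2t^2+\tfrac73t+1.
\]
\end{example}

\section{Refinements and special cases}\label{sec:refinements}

\subsection{Coefficient-wise inequalities and strict positivity}

Write $f\preceq g$ if $g-f$ has nonnegative coefficients. The monotonicity
theorem of \cite[Section~4.2]{fmp} also follows from
Theorem~\ref{thm:positive}.

\begin{corollary}\label{cor:monotone}
If $L'$ lies between $L$ and $U$, and $U'$ lies between $L'$ and $U$, then
\[
 \ehr(\mathscr{P}(\M[L',U']),t)\preceq\ehr(\mathscr{P}(\M[L,U]),t).
\]
\end{corollary}

\begin{proof}
Suppose first that $U'=U$, and let $(\ell_i')$ be the height sequence of $L'$.
Each $[\ell_i,u_i]$ is the disjoint union of the intervals $[\ell_i,\ell_i')$
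and $[\ell_i',u_i]$. By Proposition~\ref{prop:walks}, the right side is
therefore a sum of $2^n$ terms of the form $w(I)$, one of which is the left
side. The other terms have nonnegative coefficients by
Theorem~\ref{thm:positive}.

Reversing the order of the ground set exchanges the roles of the lower and upper
paths, which settles the case $L'=L$. In general, pass through $\M[L',U]$.
\end{proof}

\begin{corollary}
The coefficient of $t^r$ in $\ehr(\mathscr{P}(\M[L,U]),t)$ is strictly positive
for every $0\le r\le\dim\mathscr{P}(\M[L,U])$.
\end{corollary}

\begin{proof}
Remove the cells of the skew shape between $L$ and $U$ one corner at a time.
This gives paths $L=L_0,L_1,\dots,L_p=U$, each obtained from the previous one by
increasing a single height by $1$.

Consider the polytope $Q$ in the proof of Proposition~\ref{prop:walks}. If
$\ell_i=u_i$, the $i$-th coordinate is constant on $Q$. If $\ell_i<u_i$, the
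$i$-th unit vector is the difference of the height sequences of two consecutive
paths $L_j$, both of which are points of $Q$. Hence
\[
 \dim\mathscr{P}(\M[L,U])=\dim Q=|\{i:\ell_i<u_i\}|.
\]
The same formula applies to each $\M[L_j,U]$. So the dimension drops by at most
$1$ when $j$ increases by $1$, and it is $0$ for $j=p$. Choose $j$ for which it
equals $r$. The coefficient of $t^r$ in $\ehr(\mathscr{P}(\M[L_j,U]),t)$ is then
the leading one and is positive. Now apply Corollary~\ref{cor:monotone}.
\end{proof}

\subsection{Fences}\label{sec:fences}

Let $h_1,\dots,h_m$ be integers with $h_i-h_{i-1}\in\{0,1\}$, and take
$I_i=[h_i,h_i+1)$. Writing $y_i=th_i+r_i$, a walk becomes a sequence
$r\in\{0,\dots,t-1\}^m$ with
\[
 r_{i-1}\le r_i\ \text{ if }h_i=h_{i-1},
 \qquad
 r_{i-1}\ge r_i\ \text{ if }h_i=h_{i-1}+1.
\]
Thus $w(I)$ is the order polynomial of a fence, and every fence arises in this
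way. Theorem~\ref{thm:positive} therefore contains the positivity theorem for
fences of \cite{fmp-skew}. After the entries forced to have $r_i=0$ are deleted,
\eqref{eq:recurrence} is the recurrence of \cite[Section~3]{kahane} for the dual
fence.

One can also view $r$ as a reverse plane partition of a ribbon, whose columns
are the sets of positions on which $h$ is constant. The number of distinct
entries of $y$ congruent to $s$ is then the number of columns that contain $s$.
These numbers are the exponents in the dual stable Grothendieck polynomial of
the ribbon, which is symmetric by \cite[Theorem~9.1]{lam-pylyavskyy}; see
\cite{ggl} for a proof by Bender--Knuth involutions. Lemma~\ref{lem:key} asks
only that the exponents have equal averages, and for this the shift of a single
block is enough.

\subsection{A remark on longer steps}

The argument also applies when the condition on the steps is
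$0\le y_i-y_{i-1}\le c_it$, for given positive integers $c_i$. In a block one
now requires every inner step to attain its upper bound, so that the entries
still share a residue modulo $t$. In Lemma~\ref{lem:key} the steps $\alpha$ and
$\beta$ are compared with $c_it$ and $c_{j+1}t$ in place of $t$. In
\eqref{eq:cut} and \eqref{eq:recurrence} the endpoints $q-1$ and $q+1$ become
$q-c_i$ and $q+c_{i+1}$, and each surviving step keeps its bound. It follows
that every nonempty polytope
\[
 \{x\in\R^n:\ 0\le x_i\le c_i,\ \ a_i\le x_1+\dots+x_i\le b_i\ \ (1\le i\le n)\}
\]
with integers $a_i$ and $b_i$ is Ehrhart positive. The method does not recover
the full theorem of \cite{li-shao}, because the factorization \eqref{eq:cut}
fails when there are further constraints between nonadjacent entries of a walk.

\end{document}
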